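\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{Strong duality for tropical linear regression: or, how to slide a ball to the best hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akian, Gaubert, Qi and Saadi proved that the distance from a finite set of
points to the nearest tropical hyperplane equals the inner radius of the
tropical cone spanned by these points. Their proof rests on Nussbaum's
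non-linear Collatz--Wielandt theorem and on Kohlberg's theorem on invariant
half-lines. We give a short elementary proof of the full statement, infinite
coordinates included, which needs neither. We slide a largest inscribed ball by
a monotone averaging rule, and observe that one coordinate of its center never
moves. The limit of the centers then determines an optimal hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The regression problem and its dual}
Let $\rmax=\R\cup\{-\infty\}$. Every vector $b\in\rmax^n$ with at least one
finite entry defines a \emph{tropical hyperplane}
\[
\cH_b=\{x\in\rmax^n\mid \text{two or more indices $i$ maximize } x_i+b_i\}\enspace .
\]
In \emph{tropical linear regression}, one is given a finite set
$\cV\subset\rmax^n$, and one chooses $b$ so as to minimize the largest distance
from a point of $\cV$ to $\cH_b$, in Hilbert's projective metric.

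This problem is not convex, yet it has an exact dual. The main result of Akian,
Gaubert, Qi and Saadi~\cite[Theorem~20]{AGQS} says that its value is the
\emph{inner radius} of the tropical cone spanned by $\cV$, that is, the
supremum of the radii of the balls that fit in this cone. The same theorem
describes optimal hyperplanes and optimal balls in terms of the spectral radius
of a min-max operator $T$ built from $\cV$.

\subsection{Results}
We give a new proof of this result, which is Theorem~\ref{th-main} below. It
covers points with $-\infty$ entries, the case of an infinite radius, the
attainment of both optima, and their spectral description. Its only outside
ingredient is that a feasible and bounded linear program has an optimal
solution.

Here is the idea. Suppose that the inner radius $r$ is finite. The centers of
the largest balls are the points $-x\in\R^n$ such that $r+T(x)\leq x$. At least
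one of these $n$ inequalities is tight, for otherwise the ball could be
inflated. Now move $x$ part of the way down to $r+T(x)$. All the inequalities
survive, and those which were strict remain strict. So, when this step is
repeated, some inequality is tight forever, and the corresponding coordinate
never moves. Hence the vectors decrease to a limit $u$ which is not identically
$-\infty$. It satisfies $r+T(u)=u$, and this puts every point of $\cV$ within
distance $r$ of $\cH_u$.

When the points have finite entries, the same vector $u$ also provides the
``witness points'' of~\cite{AGQS}; see Corollary~\ref{cor-witness}.

\subsection{Related work, and discussion}
The only earlier proof of the theorem that we know is the one of~\cite{AGQS}.
It has an elementary part, which translates statements about balls and
hyperplanes into inequalities for the operator $T$ of~\cite{AGG}. We keep this
translation: Lemmas~\ref{lem-ball} and~\ref{lem-hyp} below are Lemmas~7 and~19
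of~\cite{AGQS}, and we prove them in full. The hard part is imported there from
general theory. The absence of a duality gap comes from the Collatz--Wielandt
theorem of Nussbaum~\cite{Nus}, by way of~\cite{AGG}. The existence of a
largest ball comes from the theorem of Kohlberg~\cite{Koh}. For finite data,
the existence of witness points uses in addition the Perron--Frobenius theorem
of Gaubert and Gunawardena~\cite{GG}. We reverse the order of the argument: the
largest ball is found first, by linear programming, and the hyperplane is
constructed from it by Lemma~\ref{lem-slide}. None of these three theorems is
then needed. The geometric proof of weak duality in~\cite[Lemmas~16--18]{AGQS}
is also replaced, by a standard one-line comparison.

The question of whether the regression error is zero is older, and belongs to
the theory of the tropical rank. It has been treated by Sperner's
lemma~\cite{DSS}, by an inductive reduction to square matrices~\cite{IR}, and
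by games or the tropical Helly theorem~\cite{AGG}. Related theorems of the
alternative have been derived from mean payoff games, for min-plus
inequalities~\cite{GP}, and from the Knaster--Kuratowski--Mazurkiewicz lemma,
for monotone maps (see~\cite{RW}).

The devices behind Lemma~\ref{lem-slide} are classical. Monotone iteration is a
standard way to solve energy games~\cite{BCDGR}. Adding the identity to a map
in order to retain strict inequalities goes back at least to Wielandt's proof
of the Perron--Frobenius theorem~\cite{Wie}, and the property so gained is
called ``type K'' by Jiang~\cite{Jia}. Averaging with the identity is the
Krasnoselskii--Mann scheme, which serves as a numerical method in~\cite{GS}
and~\cite[\S6]{AGQS}. In exponential coordinates, our iteration is the one
studied by Lins~\cite[\S3]{Lin}, who shows that it converges when a positive
fixed point is known to exist. Our contribution is to use it as an existence
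proof: when it starts from a largest ball, it converges by monotonicity, and
the maximality of the ball keeps the limit non-trivial.

\subsection{Organization}
Section~\ref{sec-prelim} fixes the notation and proves the averaging lemma.
Section~\ref{sec-inner} deals with inscribed balls. Section~\ref{sec-strong}
deals with hyperplanes and completes the proof.

\section{Preliminaries}\label{sec-prelim}

\subsection{Tropical cones and Hilbert's metric}
We write $[n]=\{1,\dots,n\}$ and take $n\geq2$; for $n=1$, hyperplanes are
empty and both sides of the duality are $+\infty$. We give $\rmax$ the topology
for which $\exp:\rmax\to[0,+\infty)$ is a homeomorphism, and we order $\rmax^n$
entrywise. Its least element is denoted by $\bot$, and the vectors of $\R^n$
are called \emph{finite}. The \emph{translate} $\alpha+x$ is obtained by adding
$\alpha\in\R$ to all the entries of $x$, and $e_i$ is the $i$th vector of the
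usual basis of $\R^n$.

Throughout, $\cV$ is a finite subset of $\rmax^n\setminus\{\bot\}$ which
satisfies the standing assumption of~\cite[\S4]{AGQS}.

\begin{assumption}\label{assum}
For each $i\in[n]$, some $v\in\cV$ has a finite entry $v_i$.
\end{assumption}

The tropical cone $\Sp(\cV)$ consists of $\bot$ and of the entrywise maxima of
finitely many translates of elements of $\cV$. If $x,y\neq\bot$ have their
finite entries at the same set of indices $I$, their distance in
\emph{Hilbert's projective metric} is
\[
d(x,y)=\max_{i\in I}(x_i-y_i)-\min_{i\in I}(x_i-y_i)\enspace .
\]
Vectors whose finite entries are at different sets of indices are at distance
$+\infty$. For $a\in\R^n$, $s\geq 0$ and $b\neq\bot$, we put
\[
B(a,s)=\{x\in\R^n\mid d(x,a)\leq s\}\enspace,\qquad
\dist_H(\cV,\cH_b)=\max_{v\in\cV}\ \inf_{x\in\cH_b}d(v,x)\enspace .
\]
These notions are unchanged when $a$, $b$ or a point of $\cV$ is translated, so
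we may work with vectors rather than in the tropical projective space.

\subsection{Two lemmas on order preserving maps}
Following~\cite{AGG,AGQS}, define $T:\rmax^n\to\rmax^n$ by
\begin{equation}\label{e-T}
T_i(x)=\min_{v\in\cV,\ v_i\neq-\infty}\ \max_{j\neq i}\ (v_j-v_i+x_j)\enspace .
\end{equation}
This map is continuous and order preserving, it satisfies
$T(\alpha+x)=\alpha+T(x)$, and $T_i(x)$ does not depend on $x_i$. An
\emph{eigenvalue} of $T$ is a scalar $\lambda\in\rmax$ such that
$T(u)=\lambda+u$ for some $u\neq\bot$. The \emph{spectral radius} $\rho(T)$ is
the supremum of the eigenvalues, with $\sup\emptyset=-\infty$. We use nothing
about $\rho(T)$ beyond this definition.

The first lemma is the familiar comparison which gives weak duality.

\begin{lemma}\label{lem-compare}
Let $c\in\R^n$, $b\neq\bot$ and $s,t\in\R$. If $s+T(c)\leq c$ and
$b\leq t+T(b)$, then $s\leq t$.
\end{lemma}

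\begin{proof}
Translate $c$ so that $b\leq c$, with $b_i=c_i$ for some $i$. Then
$c_i=b_i\leq t+T_i(b)\leq t+T_i(c)\leq t-s+c_i$.
\end{proof}

The second lemma gives strong duality. For a map $F:\rmax^n\to\rmax^n$, call a
vector $x$ \emph{admissible} if it is finite and $F(x)\leq x$, and call an
index $i$ \emph{tight} at $x$ if $F_i(x)=x_i$.

\begin{lemma}[Averaging]\label{lem-slide}
Let $F$ be continuous and order preserving, and let $c$ be admissible. If every
admissible vector $x\leq c$ has a tight index, then $F$ has a fixed point
$u\neq\bot$.
\end{lemma}

\begin{proof}
Set $x^0=c$, and define $x^{k+1}$, entry by entry, by
\begin{equation}\label{e-avg}
\exp x^{k+1}=\tfrac12\bigl(\exp x^k+\exp F(x^k)\bigr)\enspace .
\end{equation}
If $x^k$ is admissible, then $x^{k+1}$ is finite and lies between $F(x^k)$ and
$x^k$. As $F$ preserves the order,
\begin{equation}\label{e-chain}
F(x^{k+1})\leq F(x^k)\leq x^{k+1}\leq x^k\enspace .
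\end{equation}
Hence all the $x^k$ are admissible, and they decrease to a limit $u\in\rmax^n$.
Passing to the limit in~\eqref{e-avg} gives $F(u)=u$.

If $i$ is tight at $x^{k+1}$, then $F_i(x^k)=x_i^{k+1}$ by~\eqref{e-chain}, and
so $F_i(x^k)=x_i^{k+1}=x_i^k$ by~\eqref{e-avg}. In particular, $i$ is tight at
$x^k$. The sets of tight indices thus form a nested sequence of non-empty
subsets of $[n]$, and some index $i$ belongs to all of them. For this index,
$x_i^k=c_i$ for all $k$, so $u_i=c_i$ is finite.
\end{proof}

\section{Inner radius of the cone spanned by the points}\label{sec-inner}

The \emph{inner radius} of $\Sp(\cV)$ is
\[
r=\sup\{s\geq0\mid B(a,s)\subset\Sp(\cV)\text{ for some }a\in\R^n\}
\in[0,+\infty]\enspace .
\]
The value $s=0$ belongs to this set, because the entrywise maximum of the
points of $\cV$ is finite by Assumption~\ref{assum}.

\begin{lemma}[{Compare with~\cite[Lemma~7]{AGQS}}]\label{lem-ball}
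For $c\in\R^n$ and $0\leq s<+\infty$,
\[
B(-c,s)\subset\Sp(\cV)\iff s+T(c)\leq c\enspace .
\]
\end{lemma}

\begin{proof}
A finite vector $-y$ lies in $\Sp(\cV)$ if and only if, for each $i$, some
translate of some $v\in\cV$ is below $-y$ and agrees with it at $i$. This asks
that $v_i$ be finite and that $v_j-v_i+y_j\leq y_i$ for all $j\neq i$. Thus
$-y\in\Sp(\cV)$ means $T(y)\leq y$, and the inclusion in the lemma means that
$T(y)\leq y$ for all $y\in B(c,s)$.

If this holds, take $y=c-se_i$ to get $T_i(c)=T_i(y)\leq c_i-s$. Conversely,
suppose that $s+T(c)\leq c$. For $y\in B(c,s)$ and $i\in[n]$, we have
$y\leq(y_i-c_i+s)+c$, and so $T_i(y)\leq y_i-c_i+s+T_i(c)\leq y_i$.
\end{proof}

\begin{corollary}\label{cor-attained}
If $r$ is finite, then $r+T(c)\leq c$ for some $c\in\R^n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-ball}, $r$ is the supremum of $s$ over the pairs
$(c,s)\in\R^n\times[0,+\infty)$ such that $s+T(c)\leq c$. These pairs form a
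finite union of ordinary closed polyhedra, one for each way of selecting a
vector $v$ in each of the $n$ minima~\eqref{e-T}. A linear function which is
bounded above on a non-empty polyhedron has a maximum there.
\end{proof}

\section{The strong duality theorem}\label{sec-strong}

The reverse inequalities for $T$ describe the hyperplanes close to $\cV$.

\begin{lemma}[{Compare with~\cite[Lemma~19]{AGQS}}]\label{lem-hyp}
Let $b\neq\bot$ and $0\leq t<+\infty$. A point $v\in\cV$ is at distance at most
$t$ from $\cH_b$ if and only if
\begin{equation}\label{e-gap}
v_i+b_i\leq t+\max_{j\neq i}(v_j+b_j)\qquad\text{for all }i\in[n]\enspace .
\end{equation}
Consequently, $\dist_H(\cV,\cH_b)\leq t$ if and only if $b\leq t+T(b)$.
\end{lemma}

\begin{proof}
Let $x\in\cH_b$ be at finite distance $\delta$ from $v$, and translate $x$ so
that $x\leq v\leq\delta+x$. For every $i$,
\[
v_i+b_i\leq\delta+x_i+b_i\leq\delta+\max_{j\neq i}(x_j+b_j)
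\leq\delta+\max_{j\neq i}(v_j+b_j)\enspace .
\]
Taking the infimum over $x$ shows that~\eqref{e-gap} is necessary. Conversely,
suppose that~\eqref{e-gap} holds and that $v\notin\cH_b$. Then one term
$v_i+b_i$ exceeds the maximum of the others, by an amount $\delta\leq t$. The
point $v-\delta e_i$ lies in $\cH_b$, within distance $\delta$ of $v$.

Finally, the inequality in~\eqref{e-gap} is automatic when $v_i=-\infty$. The
remaining ones, as $v$ ranges over $\cV$, say exactly that $b\leq t+T(b)$.
\end{proof}

\begin{theorem}[{Strong duality,~\cite[Theorem~20]{AGQS}}]\label{th-main}
The inner radius $r$ of $\Sp(\cV)$ satisfies
\begin{equation}\label{e-duality}
\min_{b\neq\bot}\dist_H(\cV,\cH_b)=r=-\rho(T)\enspace .
\end{equation}
There are vectors $b\neq\bot$ with $T(b)\geq\rho(T)+b$, and each of them attains
the minimum. If $r$ is finite, there are vectors $c\in\R^n$ with
$T(c)\leq\rho(T)+c$, and each of them satisfies $B(-c,r)\subset\Sp(\cV)$.
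\end{theorem}

\begin{proof}
By Lemmas~\ref{lem-compare} and~\ref{lem-ball}, an inequality $b\leq t+T(b)$,
with $b\neq\bot$ and $t\in\R$, forces $t\geq r$. Hence $\rho(T)\leq-r$ and, by
Lemma~\ref{lem-hyp}, $\dist_H(\cV,\cH_b)\geq r$ for all $b\neq\bot$. If
$r=+\infty$, there is nothing more to prove: $\rho(T)=-\infty$, and every
$b\neq\bot$ is a minimizer.

Let $r$ be finite, and put $F=r+T$. Corollary~\ref{cor-attained} provides an
admissible vector. Every admissible vector $x$ has a tight index: otherwise
$r+\varepsilon+T(x)\leq x$ for some $\varepsilon>0$, and Lemma~\ref{lem-ball}
would give a ball of radius $r+\varepsilon$ in $\Sp(\cV)$. So
Lemma~\ref{lem-slide} yields a vector $u\neq\bot$ such that
\begin{equation}\label{e-eigen}
r+T(u)=u\enspace .
\end{equation}
Thus $-r$ is an eigenvalue, and $\dist_H(\cV,\cH_u)\leq r$ by
Lemma~\ref{lem-hyp}. This proves~\eqref{e-duality}. Since $\rho(T)=-r$, the
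assertions on $b$ follow from~\eqref{e-eigen} and Lemma~\ref{lem-hyp}, and those
on $c$ from Corollary~\ref{cor-attained} and Lemma~\ref{lem-ball}.
\end{proof}

For finite data, the vector $u$ solves both problems at once.

\begin{corollary}[{Compare with~\cite[Theorem~22 and Proposition~23]{AGQS}}]
\label{cor-witness}
If $\cV\subset\R^n$, then $r$ is finite, and there is $u\in\R^n$ such that
$\dist_H(\cV,\cH_u)=r$ and $B(-u,r)\subset\Sp(\cV)$. Moreover, for each
$i\in[n]$, some point $v\in\cV$ with $v_i+u_i=\max_j(v_j+u_j)$ is at distance
exactly $r$ from $\cH_u$.
\end{corollary}

\begin{proof}
The vector $T(0)$ is finite, so $0\leq t+T(0)$ for some real $t$, and
$r\leq t$. Take $u$ as in~\eqref{e-eigen}. It has a finite entry $u_j$, and
then $u_i=r+T_i(u)$ is finite for every $i\neq j$, by~\eqref{e-T}. Hence
Lemma~\ref{lem-ball} applies to $u$. A point $v$ attaining the minimum in
$T_i(u)$ satisfies $v_i+u_i=r+\max_{j\neq i}(v_j+u_j)$, so it is at distance
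exactly $r$ from $\cH_u$ by Lemma~\ref{lem-hyp}.
\end{proof}

\begin{remark}
The link with mean payoff games now comes as a consequence. Let $r$ be finite,
and translate the vectors of~\eqref{e-eigen} and Corollary~\ref{cor-attained}
so that $u\leq0\leq c$. Then $-kr+u\leq T^k(0)\leq-kr+c$ for all $k$. So
$\max_i T_i^k(0)/k$ tends to $-r$, which is therefore the upper mean payoff of
the game with Shapley operator $T$.
\end{remark}

\begin{example}
By Lemma~\ref{lem-ball}, the iteration~\eqref{e-avg} for $F=r+T$ slides the
ball $B(-x^k,r)$ inside $\Sp(\cV)$. The ball may have to go to infinity. Take
\[
\cV=\{(0,-1,-\infty),\ (-1,0,-\infty),\ (-\infty,-\infty,0)\}\enspace .
\]
Then $T(x)=(x_2-1,\,x_1-1,\,-\infty)$ and $r=1$. Starting from $c=0$, we get
$x^k=(0,0,-k\log2)$, with tight indices $1$ and $2$, and $u=(0,0,-\infty)$. The
infinite entry cannot be avoided, since the third point is infinitely far from
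$\cH_b$ whenever $b_3$ is finite. The example also explains the exponentials
in~\eqref{e-avg}: the ordinary midpoint of $x^0$ and $F(x^0)$ is not a finite
vector.
\end{example}

\section{Concluding remarks}

The particular form of $T$ matters only in Lemmas~\ref{lem-ball}
and~\ref{lem-hyp}. The rest of the argument works for any operator whose
coordinates are finite minima of finite maxima of terms $\alpha+x_j$, such as
those used for signed and typed regression in~\cite[\S5]{AGQS}.

Even linear programming can be dispensed with if one only wants the first
equality in~\eqref{e-duality}. For finite $r$, apply Lemma~\ref{lem-slide} with
$c=0$ to the entrywise minimum $F(x)=\min(0,r+T(x))$. An admissible $x\leq0$
without a tight index would satisfy $r+T_i(x)<x_i$ for all $i$, which the
definition of $r$ forbids. So there is $u\neq\bot$ with $u=F(u)\leq r+T(u)$,
and $\cH_u$ is optimal.

Both versions of the iteration require $r$ to be known. They are existence
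proofs, and do not bear on the complexity of computing $r$, a problem shown
in~\cite{AGQS} to be equivalent to solving mean payoff games.

\end{document}
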